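\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Rone}{R_{\mathrm{os}}}
\newcommand{\Rlin}{R_{\mathrm{lin}}}
\begin{document}
\title{Fundamental Limits of Multiaccess Coded Caching on Designs and Arbitrary Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers multiaccess coded caching (MACC) with $\Gamma$ cache-nodes, each storing a fraction $\mu$ of the library, and $K$ users, each reading $L$ cache-nodes, where $L\mu\le 1/2$. Schemes are known for many access topologies, in particular for $t$-designs and $t$-group divisible designs ($t$-GDDs), but for most of them no matching converse is known. We prove three results.

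First, for every topology we determine the optimal load of one-shot schemes, a class containing all placement delivery arrays, within a factor depending only on $L$. The answer is the value of an explicit linear program, and it is achieved by a placement that ignores the topology. On a $t$-design of index one it is of order $\min\{\Gamma,1/\mu\}^t$, and no topology with comparably many users does better.

Second, we prove a spectral converse for linear schemes with arbitrary coded placement, over $\mathbb C$ and in large characteristic. It shows that the optimal linear load on every $2$-design and $2$-GDD of index one is of order $\min\{\Gamma,1/\mu\}^2$, although the cut-set bound can be smaller than $1/\mu$.

Third, the spectral condition cannot be dropped. On a hypercube of large dimension the information-theoretic optimum is of order $\mu^{-1}\log(1/\mu)$, while one-shot schemes need order $\mu^{-2}$.
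\end{abstract}

\section{Introduction}

In coded caching, introduced by Maddah-Ali and Niesen (MN) \cite{MN}, caches are filled before the demands are known, so that one coded transmission can later serve many users. If every user owns a cache holding a fraction $\mu$ of the library, the MN scheme has load below $1/\mu$ for any number of users. It is optimal under uncoded placement when there are at least as many files as users \cite{WTP,YMA}. Many schemes with uncoded placement are described by placement delivery arrays (PDAs) \cite{YCTC}, in which a user obtains each missing packet from a single transmission.

In the multiaccess coded caching (MACC) model of \cite{HKD}, the caches sit at $\Gamma$ cache-nodes and each user reads $L$ of them. The original cyclic topology has been studied extensively \cite{RK,CWLZC}, and its load under uncoded placement is now known within a factor of $2$ \cite{WWCC}. For the combinatorial topology, which has a user for every $L$-subset, the scheme of \cite{MKR} is optimal under uncoded placement \cite{BE} and can be improved by coded placement \cite{NR}. Cheng, Wan, Elia and Caire \cite{CWEC} unified this topology and the cross resolvable designs of \cite{KMR} by letting the users be the blocks of a $t$-design or a $t$-GDD. They serve about $\Gamma^t$ users with a load of order $\mu^{-t}$, and they give no converse. For arbitrary topologies, \cite{YWC} fixes the MN placement, treats delivery as graph coloring, and compares heuristic colorings numerically with the index coding bound.

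Three questions remain. What load does a general topology require? Which topology is best, as asked in \cite{BE}? Is the load $\mu^{-t}$ necessary for designs? The usual converse technique looks for many users that together read few cache-nodes, and a design need not contain such a set.

\paragraph*{Main contributions}
All orders below hide factors depending only on $L$.
\begin{itemize}
\item We determine the order of the optimal one-shot load for every topology (Theorem~\ref{th-os}). It follows that the schemes of \cite{CWEC} are order optimal among one-shot schemes for every $t$, and that designs are order-optimal topologies for such schemes.
\item We prove a converse for linear schemes with coded placement, in terms of the second eigenvalue of the topology (Theorem~\ref{th-lin}). It is tight in order for all $2$-designs and $2$-GDDs of index one, and it can exceed the cut-set bound by a factor of order $1/\mu$.
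\item We determine the order of the information-theoretic optimum for the hypercube (Theorem~\ref{th-cube}). It is below the one-shot optimum by an unbounded factor.
\end{itemize}
Theorem~\ref{th-lin} does not cover nonlinear schemes or small characteristic. For $t\ge3$ it gives the exponent $2$ rather than $t$.

Several tools come from other areas. The linear program resembles relaxations of the densest subgraph problem \cite{BCCFV}. The one-shot converse is a weighted form of a branching argument for cross-intersecting set pairs \cite{Bol,FGK}. The linear converse uses the change of inner product from the theory of Brascamp--Lieb inequalities \cite{Barthe,BCCT}, in the manner of rank bounds for design matrices and subspace arrangements \cite{BDWY,DH}. The shifted packets in the hypercube scheme are inspired by the induced matchings of \cite{FLNRRS}.

\paragraph*{Notations}
We write $[n]=\{1,\ldots,n\}$, and $A+v$, $A-v$ for $A\cup\{v\}$, $A\setminus\{v\}$. The constants in $\Theta_L$ and $\Omega_L$ depend only on $L$. For Hermitian operators, $P\preceq Q$ means that $Q-P$ is positive semidefinite.

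\section{System Model of MACC}
\subsection{Multiaccess coded caching}
A server holds $N$ files of equal size and is connected to $K\le N$ users by an error-free shared link. There are $\Gamma$ cache-nodes of size $M=\mu N$ files. The access topology $\fB$ is a family of $K$ distinct $L$-subsets of $[\Gamma]$, and we identify a user with the set $B\in\fB$ of cache-nodes it reads. Throughout, $L\ge2$ and $0<\mu\le 1/(2L)$.

The cache-nodes are filled before the demands $\mathbf d=(d_B)_{B\in\fB}$ are known. The server then broadcasts a message, from which each user $B$ must recover file $d_B$ using its cache-nodes. The load is the worst-case size of the broadcast, in files. Let $R^\star$ be the infimum of the load over all schemes and file sizes.

\begin{lemma}[Cut-set bound, as in \cite{MN}]\label{le-cut}
If $s$ users together read the set $S$ of cache-nodes, then every scheme has load $R\ge s-|S|M/\lfloor N/s\rfloor\ge s(1-2|S|\mu)$. Moreover $R\ge 1-L\mu\ge1/2$.
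\end{lemma}
\begin{proof}
The cache-nodes in $S$ and $\lfloor N/s\rfloor$ suitable broadcasts determine $s\lfloor N/s\rfloor$ files. Also $\lfloor N/s\rfloor\ge N/(2s)$. The last claim is the case $s=1$.
\end{proof}

\subsection{One-shot and linear schemes}
\begin{definition}[One-shot scheme]
Each file is cut into $F$ packets. Each cache-node stores at most $\mu NF$ packets, and each transmission is a sum of packets. Every requested packet that a user cannot read from its cache-nodes occurs in some transmission all of whose other summands it can read. The infimum of the load of such schemes is $\Rone$.
\end{definition}
Every scheme given by a PDA, or by a user-delivery array of \cite{CWLZC,CWEC}, is one-shot.

\begin{definition}[Linear scheme]
Each file consists of $F$ symbols of a field. In the $NF$-dimensional space of linear forms on the library, let $W_n$ be the span of the symbols of file $n$. A linear scheme of load $R$ consists of subspaces $Z_v$ of dimension at most $\mu NF$ and subspaces $X_{\mathbf d}$ of dimension at most $RF$, such that
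\begin{equation}\label{eq-dec}
W_{d_B}\subseteq X_{\mathbf d}+\sum_{v\in B}Z_v\qquad\text{for all }\mathbf d\text{ and }B\in\fB .
\end{equation}
The infimum of the load of linear schemes over $\mathbb C$ is $\Rlin$.
\end{definition}
The placement may mix different files. Clearly $\Rlin\le\Rone$, and Lemma~\ref{le-cut} holds for linear schemes by counting dimensions.

\begin{remark}[Finite fields]
For fixed $\fB,N,F,\mu,R$, a linear scheme is a solution of a polynomial system with integer coefficients, whose unknowns are the placement, encoding and decoding matrices. By the Nullstellensatz, a system with no complex solution has no solution in any sufficiently large characteristic. Hence lower bounds on $\Rlin$ apply to every construction that works in infinitely many characteristics with the same $F$. This includes constructions from PDAs, MDS codes and generic coefficients.
\end{remark}

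\section{Combinatorial Designs and Parameters of a Topology}
\subsection{$t$-designs and $t$-GDDs}
A topology is a $t$-design of index one if every $t$-subset of $[\Gamma]$ lies in exactly one block $B\in\fB$. It is a $t$-GDD of index one if $[\Gamma]$ is divided into $m$ groups of size $q$, each block meets each group at most once, and any $t$ points from distinct groups lie in exactly one block. The case $q=1$ is a $t$-design. In both cases two users share fewer than $t$ cache-nodes, and
\begin{equation}\label{eq-K}
K=\binom mt q^t\Big/\binom Lt=\Theta_L(\Gamma^t).
\end{equation}

\subsection{The branching value}
\begin{definition}\label{def-phi}
For $k>0$, the branching value $\Phi_k$ of $\fB$ is the maximum of $\sum_{B\in\fB}p(B)$ over nonnegative functions $p$ on the subsets of $[\Gamma]$ of size at most $L$ such that $p(\emptyset)\le1$ and, whenever $|A|<L$,
\begin{equation}\label{eq-lp}
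p(A+v)\le p(A)\quad(v\notin A),\qquad\quad \sum_{v\notin A}p(A+v)\le k\,p(A).
\end{equation}
\end{definition}
Only subsets of blocks matter, so this linear program needs at most $2^LK$ variables. The value $\Phi_k$ is nondecreasing in $k$. Replacing $p(A)$ by $a^{-|A|}p(A)$ shows that
\begin{equation}\label{eq-scale}
\Phi_{ak}\le a^L\Phi_k\qquad(a\ge1).
\end{equation}

\begin{example}\label{ex-reg}
Let $L=2$ and let $\fB$ be a $d$-regular graph. Then
\[
\Phi_k=\tfrac12\min\{k,\Gamma\}\min\{k,d\}.
\]
Indeed, \eqref{eq-lp} gives $\sum_vp(\{v\})\le\min\{k,\Gamma\}$ and $\sum_{B\ni v}p(B)\le\min\{k,d\}\,p(\{v\})$. Equality holds for a function that is constant on vertices and constant on edges.
\end{example}

\subsection{The spectral parameter}
\begin{definition}\label{def-omega}
Choose a user uniformly, and then a uniform ordered pair $(u,v)$ of distinct cache-nodes of that user. The spectral parameter $\omega$ of $\fB$ is the least nonnegative number such that, for all $f:[\Gamma]\to\mathbb R$,
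\begin{equation}\label{eq-omega}
\E[f(u)f(v)]\le(\E f(v))^2+\omega\,\E[f(v)^2].
\end{equation}
\end{definition}
Thus $\omega$ is the positive part of the second eigenvalue of the random walk $u\to v$.

Every $t$-design and $t$-GDD with $t\ge2$ has $\omega=0$. Indeed, $(u,v)$ is then a uniform pair from distinct groups. If $f_1,\ldots,f_m$ are the group averages of $f$, the left side of \eqref{eq-omega} equals $\big((\sum f_i)^2-\sum f_i^2\big)/(m(m-1))$, which is at most $(\sum f_i/m)^2$.

\section{Main results}
We begin with arbitrary topologies. The following theorem and its corollary are proved in Section~\ref{sec-os}.

\begin{theorem}[One-shot schemes on every topology]\label{th-os}
For every topology,
\[
\frac{1}{4(L+1)}\,\Phi_{2^{-L-2}/\mu}\ \le\ \Rone\ \le\ \Phi_{L/\mu}.
\]
In particular $\Rone=\Theta_L(\Phi_{1/\mu})$. The upper bound is achieved by a placement rule that does not depend on $\fB$.
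\end{theorem}

\begin{corollary}\label{cor-os}
Let $1\le t\le L$.
\begin{enumerate}
\item Every $t$-design and $t$-GDD of index one has $\Rone=\Theta_L(\min\{\Gamma,1/\mu\}^t)$.
\item If $\Gamma\ge1/\mu$, every topology with $K\ge\Gamma^{t-1}/\mu$ has $\Rone=\Omega_L(\mu^{-t})$.
\end{enumerate}
\end{corollary}

The next theorem places no restriction on the linear placement or delivery. It is proved in Section~\ref{sec-lin}.

\begin{theorem}[Spectral converse]\label{th-lin}
For every topology,
\[
\Rlin\ \ge\ \frac{c_L}{1/K+\mu\Gamma/K+\mu^2+\omega\mu},\qquad c_L=\frac{1}{3\cdot10^5L^6}.
\]
\end{theorem}

\begin{corollary}\label{cor-lin}
Every $2$-design and $2$-GDD of index one has $\Rlin=\Theta_L(\min\{\Gamma,1/\mu\}^2)$. Every $d$-regular Ramanujan graph with $d\ge\mu^{-2}$ has $\Rlin=\Theta(\mu^{-2})$.
\end{corollary}
\begin{proof}
For designs use $\omega=0$, \eqref{eq-K} and Corollary~\ref{cor-os}. For Ramanujan graphs, $\omega\le2/\sqrt d\le2\mu$, $\Gamma/K=2/d$ and $K\ge d$. The upper bound follows from Theorem~\ref{th-os} and Example~\ref{ex-reg}.
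\end{proof}

In these cases linear schemes gain only a constant factor over PDAs. This is false in general. In the $r$-dimensional hypercube topology the cache-nodes are the points of $\{0,1\}^r$, and the users are the pairs at Hamming distance one. The following theorem is proved in Section~\ref{sec-cube}.

\begin{theorem}[Hypercube]\label{th-cube}
If $r\ge\log_2(1/\mu)$, then $R^\star$ and $\Rlin$ are both $\Theta(\mu^{-1}\log(1/\mu))$, while $\Rone=\Theta(\mu^{-1}\min\{r,1/\mu\})$.
\end{theorem}

\subsection{Performance analysis}
For an integer $\mu\Gamma\ge1$, the $t$-design scheme of \cite{CWEC} has load at most
\[
\binom{\Gamma}{\mu\Gamma+t}\Big/\left(\binom{\Gamma}{\mu\Gamma}\binom Lt\right)\le\mu^{-t}\Big/\binom Lt .
\]
Their $t$-GDD scheme, with $\mu=1/q$ and the full orthogonal array, obeys the same bound. By Corollary~\ref{cor-os}, no one-shot scheme improves on this by more than a factor depending on $L$, even on another topology with the same $\Gamma$, $K$ and $L$, once $\Gamma$ is large. By Corollary~\ref{cor-lin}, for $t=2$ the same is true of all linear schemes over $\mathbb C$ on the given design.

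The cut-set bound cannot give these results. For every $g$ there are Steiner triple systems, that is, $2$-designs with $L=3$, of arbitrarily large order in which any $s\le g$ blocks cover at least $s$ points \cite{KSSS}. For $g\ge1/\mu$, Lemma~\ref{le-cut} gives at most $\max_s s(1-s\mu)\le1/(4\mu)$ on these systems. Corollary~\ref{cor-lin} gives order $\mu^{-2}$.

Finally, the hypercube with $r\ge1/\mu$ has $\Phi_{1/\mu}=\Theta(\mu^{-2})$ and $\omega=1-2/r$. By Theorem~\ref{th-cube}, Theorem~\ref{th-os} does not extend to all schemes, and the term $\omega\mu$ cannot be removed from Theorem~\ref{th-lin}.

\subsection{Sketch of the scheme in Theorem~\ref{th-os}}
The MN scheme delivers one message of size $z$ to each cache-node at a total cost of about $kz$, where $1/k$ is the memory fraction it uses. Consider a $d$-regular graph, and let each user assign half of its requested file to each of its two cache-nodes.

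If each cache-node simply concatenates the halves assigned to it, its message has size $d/2$, and one MN step gives load $kd/2$. Alternatively, the halves assigned to a cache-node can first be combined by an MN step that uses the other cache-node of each user. Its message then has size $k/2$, and a second MN step gives load $k^2/2$.

In general, every subset of a user's cache-nodes carries a message, and each part of a message is either forwarded or combined. The best choice is the dual of the program in Definition~\ref{def-phi}.

\section{One-shot schemes for arbitrary topologies: Proof of Theorem~\ref{th-os}}\label{sec-os}
The order statement follows from the two bounds and \eqref{eq-scale}.

\subsection{Converse}
Let $k=2^{-L-2}/\mu$, let $p$ attain $\Phi_k$, and fix a one-shot scheme of load $R$. For a packet $x$, let $D(x)$ be the set of cache-nodes storing it. Call $x$ \emph{light} for user $B$ if $D(x)\cap B=\emptyset$ and
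\begin{equation}\label{eq-light}
\sum_{v\in D(x)\setminus A}p(A+v)\le p(A)\qquad\text{for all }A\subsetneq B.
\end{equation}
For a uniformly random packet of the library, each $v$ lies in $D(x)$ with probability at most $\mu$. By \eqref{eq-lp}, the sum in \eqref{eq-light} has mean at most $\mu k\,p(A)$. By Markov's inequality, $x$ fails to be light for $B$ with probability at most $L\mu+2^L\mu k\le3/4$.

Choose distinct demands uniformly at random, and let $n_B$ be the number of packets of file $d_B$ that are light for $B$. Then $\E n_B\ge F/4$. We may therefore fix distinct demands with
\begin{equation}\label{eq-total}
\sum_Bp(B)\,n_B\ge F\Phi_k/4.
\end{equation}

Consider one transmission, and let $\mathcal U$ be the set of users that decode from it a packet that is light for them. Each $B\in\mathcal U$ decodes exactly one packet $x_B$ from it. These packets belong to different files. Hence $D(x_B)$ meets every $B'\in\mathcal U$ other than $B$.

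Put $w(A)=\sum_{B\in\mathcal U,\,B\supseteq A}p(B)$. We claim that
\[
w(A)\le(L-|A|+1)\,p(A).
\]
This is clear if $|A|=L$, or if no user in $\mathcal U$ contains $A$. Otherwise choose $B\in\mathcal U$ with $B\supsetneq A$. Every other user in $\mathcal U$ that contains $A$ also contains some $v\in D(x_B)$, and $v\notin A$ because $D(x_B)$ misses $B$. By downward induction on $|A|$, \eqref{eq-lp} and \eqref{eq-light},
\[
w(A)\le p(B)+\sum_{v\in D(x_B)}w(A+v)\le p(A)+(L-|A|)\,p(A).
\]

Thus $w(\emptyset)\le L+1$, so each transmission accounts for at most $L+1$ of the left side of \eqref{eq-total}. There are at most $RF$ transmissions, and hence $R\ge\Phi_k/(4(L+1))$.

\subsection{Placement}
Let
\[
\tau=\lfloor\mu\Gamma/L\rfloor,\qquad n_0=\binom\Gamma\tau,\qquad k=\binom{\Gamma}{\tau+1}\Big/n_0=\frac{\Gamma-\tau}{\tau+1}\le \frac L\mu .
\]
Cut each file into $F_0$ pieces, with $F_0$ chosen below. Cut each piece into $n_0^L$ packets, indexed by tuples $(T_0,\ldots,T_{L-1})$ of $\tau$-subsets of $[\Gamma]$. Cache-node $v$ stores the packets with $v\in T_j$ for some $j$. This is a fraction at most $L\tau/\Gamma\le\mu$ of the library.

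\subsection{Delivery}
By linear programming duality there are rational numbers $y(A,v)\ge0$ and $z(A)\ge0$, for $|A|<L$ and $v\notin A$, with the following property. Define
\[
c(A)=k\,z(A)+\sum_{v\notin A}y(A,v)\quad(|A|<L),\qquad c(A)=\mathbf 1[A\in\fB]\quad(|A|=L).
\]
Then $c(\emptyset)\le\Phi_k$ and
\begin{equation}\label{eq-dual}
c(A)\le\sum_{v\in A}\big(y(A-v,v)+z(A-v)\big)\qquad(A\ne\emptyset).
\end{equation}
Let $F_0$ be a common denominator of all values of $y$, $z$ and $c$.

A \emph{$j$-symbol} is an array indexed by $(T_0,\ldots,T_{j-1})$, each entry of which is a sum of packets having these first $j$ indices. A piece is an $L$-symbol. A $(j+1)$-symbol $G$ splits into $n_0$ slices $G[T]$ according to the value $T_j=T$. Each slice is a $j$-symbol, and every packet occurring in $G[T]$ is stored at every cache-node in $T$.

We construct, by downward induction on $|A|$, a message $Y_A$ that consists of $|A|$-symbols and has size $c(A)$ files. For $B\in\fB$, let $Y_B$ be the file requested by $B$. For other $L$-sets the message is empty.

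Once $Y_A$ is defined for a nonempty $A$, pad it with zeros and use \eqref{eq-dual} to cut it into parts. For each $v\in A$ there is a \emph{plain} part of size $y(A-v,v)$ and a \emph{coded} part of size $z(A-v)$, both assigned to $A-v$.

For $|A|=j<L$, let $G_{v,i}$ be the $i$-th symbol of the coded part of $Y_{A+v}$ assigned to $A$. The message $Y_A$ consists of the slices of all plain parts assigned to $A$, together with the $j$-symbols
\begin{equation}\label{eq-mn}
\sum_{v\in U\setminus A}G_{v,i}[U-v],\qquad\text{for all $i$ and all $U\subseteq[\Gamma]$ with $|U|=\tau+1$}.
\end{equation}
The symbols in \eqref{eq-mn} have total size $k\,z(A)$, so $Y_A$ has size $c(A)$. The server broadcasts $Y_\emptyset$. The load is at most $\Phi_k\le\Phi_{L/\mu}$.

User $B$ recovers $Y_A$ for all $A\subseteq B$, by induction on $|A|$. Suppose that $A+v\subseteq B$ and that it knows $Y_A$. The plain part of $Y_{A+v}$ assigned to $A$ is contained in $Y_A$. A slice $G_{v,i}[T]$ with $v\in T$ can be computed from cache-node $v$. If $v\notin T$, take $U=T+v$ in \eqref{eq-mn}. Every other term there has $v$ in its index, so it can be computed from cache-node $v$ and subtracted. Doing this for each element of a set recovers all parts of its message.

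In each step, an entry is either computed from stored packets or obtained from one entry of a previous message by subtracting stored packets. The scheme is therefore one-shot. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor-os}}
Let $k=1/\mu$. If $\Gamma\le k$, then $p\equiv1$ is feasible and $\Phi_k=K$, so 1) follows from \eqref{eq-K}. From now on let $\Gamma\ge k$.

If two users share fewer than $t$ cache-nodes, then distinct users contain distinct $t$-sets. Hence $\sum_Bp(B)\le\sum_{|A|=t}p(A)\le k^t$ by \eqref{eq-lp}. This is the upper bound in 1).

For the lower bounds, let $\deg A$ be the number of users containing $A$. Put $b_0=0$ and $b_j=(\Gamma/k)^{j-1}$ for $j\ge1$, and define
\[
\varphi_j(A)=L^{L-|A|}k^{-j}\deg A+b_j,\qquad\varphi(A)=\min_{0\le j\le t}\varphi_j(A).
\]
Clearly $\varphi(A+v)\le\varphi(A)$. We have $\sum_{v\notin A}\deg(A+v)\le L\deg A$ and $\Gamma b_{j-1}\le kb_j$. These give
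\[
\sum_{v\notin A}\varphi_{j-1}(A+v)\le k\varphi_j(A)\quad(j\ge1),\qquad \sum_{v\notin A}\varphi_0(A+v)\le k\varphi_0(A).
\]
So $\varphi/\varphi(\emptyset)$ is feasible. Since $\varphi(B)=1$ for every user,
\[
\Phi_k\ge\frac{K}{\varphi_t(\emptyset)}=\frac{k^t}{L^L+k\Gamma^{t-1}/K}.
\]
This proves 2), and together with \eqref{eq-K} it proves the lower bound in 1). \hfill$\square$

\section{Spectral converse for linear schemes: Proof of Theorem~\ref{th-lin}}\label{sec-lin}
We combine several broadcasts and pass to a quotient space, in which each user decodes from its cache-nodes alone. We then choose an inner product that makes the subspaces involved nearly orthogonal on average. Nearly orthogonal subspaces have few linear dependencies, which limits how much can be decoded.

\subsection{Two lemmas on subspaces}
The first lemma is a variant of known results \cite{Barthe,BCCT,DH}. A proof is given in Appendix~\ref{app-bal}.

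\begin{lemma}\label{le-bal}
Let $Y_i$ be finitely many subspaces of a finite-dimensional complex space $E$, with weights $w_i\ge0$. There are a subspace $H$ with $\dim H\le\sum_iw_i\dim Y_i$ and an inner product on $E/H$ such that the orthogonal projections $P_i$ onto the images of the $Y_i$ satisfy $\sum_iw_iP_i\preceq I$.
\end{lemma}

\begin{lemma}\label{le-gram}
Let $Y_0\subseteq Y_1+\cdots+Y_L$ be subspaces of a finite-dimensional inner product space, with orthogonal projections $P_0,\ldots,P_L$. Then $\dim Y_0\le\sum_{i\ne j}\tr(P_iP_j)$, the sum being over ordered pairs.
\end{lemma}
\begin{proof}
Let $S$ be the summation map on the orthogonal direct sum of $Y_0,\ldots,Y_L$. Its kernel has dimension at least $\dim Y_0$. So the Hermitian operator $S^*S-I$ has the eigenvalue $-1$ with at least this multiplicity. Its diagonal blocks vanish, and its $(i,j)$ block is $P_i$ restricted to $Y_j$. Its squared Frobenius norm is therefore $\sum_{i\ne j}\tr(P_iP_j)$.
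\end{proof}

\subsection{Choice of the demands}
Fix a linear scheme over $\mathbb C$ with load $R$. Recall that $R\ge1/2$. If $\mu>1/(384L^3)$, then $R\ge c_L\mu^{-2}$ and we are done. So assume $\mu\le1/(384L^3)$. Put
\[
\delta=\frac1{4(L+2)}\ge\frac1{8L},\qquad J=\lceil R/\delta\rceil\le9LR .
\]
If $J>K$, then $R>\delta K\ge c_LK$ and we are again done. So assume $J\le K\le N$.

Let $k_v$ be the number of users reading $v$, and put
\[
m_v=\lceil(L+1)k_v/J\rceil,\qquad m_0=\lceil(L+1)K/J\rceil\le(L+2)K/J .
\]
There is a coloring $\chi:\fB\to[J]$ in which each color occurs at most $m_v$ times among the users of each $v$, and at most $m_0$ times in total. To obtain it, color the users one at a time. Each of the $L+1$ constraints on a new user forbids fewer than $J/(L+1)$ colors, so some color is available.

Take $J$ disjoint groups of $s=\lfloor N/J\rfloor$ files. Let $V_1,\ldots,V_J$ be their spans, which are independent subspaces of dimension $b=sF$. Since $N\le2Js$,
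\begin{equation}\label{eq-dimz}
\dim Z_v\le2\mu Jb .
\end{equation}
For $i\in[s]$, consider the demand in which each user $B$ requests the $i$-th file of group $\chi(B)$. Let $X$ be the sum of the $s$ corresponding broadcast spaces. Then $\dim X\le Rb\le\delta Jb$, and by \eqref{eq-dec},
\begin{equation}\label{eq-store}
V_{\chi(B)}\subseteq X+\sum_{v\in B}Z_v\qquad(B\in\fB).
\end{equation}

\subsection{Choice of the inner product}
Let $\pi_v=k_v/(LK)$, which is the distribution of $v$ in Definition~\ref{def-omega}. Apply Lemma~\ref{le-bal} in the quotient by $X$. Give the image of $Z_v$ the weight $\delta\pi_v/(4\mu)$, and the image of $V_c$ the weight $\delta/2$. By \eqref{eq-dimz}, the weighted sum of dimensions is at most $\delta Jb$.

We obtain a subspace $X'\supseteq X$ with $\dim X'\le2\delta Jb$, and an inner product on the quotient by $X'$. Let $P_v$ and $Q_c$ be the orthogonal projections onto the images of $Z_v$ and $V_c$ in this quotient. Then
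\begin{equation}\label{eq-frame}
\bar P:=\sum_v\pi_vP_v\preceq\frac{4\mu}{\delta}I,\qquad\sum_cQ_c\preceq\frac2\delta I .
\end{equation}

Since the $V_c$ are independent, $\sum_c(b-\tr Q_c)=\sum_c\dim(V_c\cap X')\le2\delta Jb$. For a uniformly random user $B$, it follows that
\begin{equation}\label{eq-large}
\E\tr Q_{\chi(B)}\ge b-\frac{m_0}K\,2\delta Jb\ge\frac b2 .
\end{equation}

\subsection{Counting the dependencies}
By \eqref{eq-store} and Lemma~\ref{le-gram}, every user satisfies
\begin{equation}\label{eq-key}
\tr Q_{\chi(B)}\le2\sum_{v\in B}\tr(P_vQ_{\chi(B)})+\sum_{u,v\in B,\ u\ne v}\tr(P_uP_v).
\end{equation}

We average the two terms on the right over the users. By the choice of $\chi$, \eqref{eq-frame} and \eqref{eq-dimz},
\[
\sum_{B\ni v}\tr(P_vQ_{\chi(B)})\le m_v\sum_c\tr(P_vQ_c)\le \frac{4\mu Jb}{\delta}\,m_v .
\]
Also $\sum_vm_v\le L(L+1)K/J+\Gamma$. So the first term has mean at most
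\[
\frac{8\mu b}{\delta}\Big(L(L+1)+\frac{J\Gamma}K\Big).
\]
For the second term, apply \eqref{eq-omega} to the real and imaginary parts of each matrix entry of $P_v$ in an orthonormal basis, and sum. This gives
\[
\E\tr(P_uP_v)\le\tr(\bar P^2)+\omega\tr\bar P\le\Big(\frac{4\mu}\delta+\omega\Big)2\mu Jb .
\]
The second term has $L(L-1)$ summands.

Insert these bounds and \eqref{eq-large} into \eqref{eq-key}, divide by $b$, and use $1/\delta\le8L$. We get
\[
\frac12\le96L^3\mu+64L^3J\Big(\frac{\mu\Gamma}K+\mu^2+\omega\mu\Big).
\]
The first term on the right is at most $1/4$. Since $J\le9LR$,
\[
R\ge\frac{1}{2304L^4\,(\mu\Gamma/K+\mu^2+\omega\mu)},
\]
which implies the theorem. \hfill$\square$

\section{The hypercube topology: Proof of Theorem~\ref{th-cube}}\label{sec-cube}
The value of $\Rone$ follows from Theorem~\ref{th-os} and Example~\ref{ex-reg}.

For the converse, let $j=\lfloor\log_2(1/(4\mu))\rfloor$. A $j$-dimensional subcube has $2^j\le1/(4\mu)$ cache-nodes and $j2^{j-1}$ users. Lemma~\ref{le-cut} gives $R\ge\max\{j2^{j-2},1/2\}$, which is $\Omega(\mu^{-1}\log(1/\mu))$.

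We now construct a linear scheme that works over $\mathbb C$ and over every sufficiently large finite field $\mathbb F$. Each cache-node receives a message of size $O(\log(1/\mu))$, and each user combines the messages of its two cache-nodes. Interference from nearby users cancels in this combination, and interference from distant users is stored. Put
\[
\theta=\sqrt{2\ln(8/\mu)},\qquad\beta=4\theta,\qquad\rho=\lceil16\beta^2\rceil=O(\log(1/\mu)).
\]

\subsection{A local code}
Choose distinct field elements $\xi_1,\ldots,\xi_r$. For a user $B=\{u,v\}$ whose points differ in coordinate $i$, and a map $\phi:\{0,1\}^r\to\mathbb F^\rho$, let
\[
\ell_B(\phi)=(1,\xi_i,\ldots,\xi_i^{\rho-1})\cdot(\phi(u)+\phi(v)).
\]
Fix a point $o_B\in B$ for each user. Call $B'$ \emph{near} $B$ if both points of $B'$ are within distance $\rho$ of $o_B$. In particular, $B$ is near itself.

For each $B$ there is a map $\phi_B$ with
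\begin{equation}\label{eq-local}
\ell_{B'}(\phi_B)=\mathbf 1[B'=B]\qquad\text{for all $B'$ near $B$}.
\end{equation}
To construct it, set $\phi_B=0$ at $o_B$ and at distances greater than $\rho$, and define it elsewhere in order of increasing distance. A point $u$ at distance $j\le\rho$ is joined to points at distance $j-1$ by exactly $j$ users. Their Vandermonde vectors are independent, so $\phi_B(u)$ can be chosen to satisfy their $j$ equations. Every user near $B$ is treated exactly once in this way.

\subsection{Placement}
For $u\in\{0,1\}^r$ define the unit vector
\[
x_u=\bigotimes_{i=1}^r\Big(\sqrt{1-\tfrac1{2\rho}},\ (-1)^{u_i}\sqrt{\tfrac1{2\rho}}\Big)\in\mathbb R^{2^r}.
\]
These vectors form a basis, and $\langle x_u,x_v\rangle=(1-1/\rho)^{\mathrm{dist}(u,v)}$. In particular $\langle x_u,x_v\rangle\le1/2$ when the distance exceeds $\rho$.

Let $Q$ be a large integer, let $\Lambda$ be the lattice generated by the vectors $\beta x_u/Q$, and let $\gamma$ be the standard Gaussian density on $\mathbb R^{2^r}$. Put $n(a)=\lfloor Q\gamma(a)\rfloor$ and $F_1=\sum_{a\in\Lambda}n(a)$. The counts below are Riemann sums. After division by $F_1$ they converge, as $Q\to\infty$, to the corresponding Gaussian integrals. A standard normal variable exceeds $\theta$ with probability at most $e^{-\theta^2/2}=\mu/8$.

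Cut each file into $\lceil F_1/2\rceil$ packets. Encode them with an MDS code into $F_1$ coded packets, indexed by the pairs $(a,j)$ with $a\in\Lambda$ and $j\in[n(a)]$. Cache-node $v$ stores two things from every file.
\begin{itemize}
\item It stores the coded packets $(a,j)$ with $\langle a,x_v\rangle\ge\theta$. For large $Q$ there are at most $\mu F_1/4$ of them.
\item Every coded packet is cut into equal parts indexed by the $\tau$-subsets of cache-nodes, where $\tau=\lfloor\mu\Gamma/4\rfloor$. Cache-node $v$ stores the parts whose index contains $v$.
\end{itemize}
The total is at most $\mu F_1/2$ packets per file, so the memory constraint holds.

\subsection{Delivery}
Define the set of \emph{slots} of cache-node $v$ by
\[
\mathcal S_v=\big\{(h,j):\ h\in\Lambda,\ j\in[n(h-\beta x_v)],\ \langle h-\beta x_v,x_v\rangle\ge-\theta\big\}.
\]
It has at most $F_1$ elements. For a user $B=\{u,v\}$ let $\mathcal S_B=\mathcal S_u\cap\mathcal S_v$.

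For adjacent $u,v$ we have $\|\beta x_u-\beta x_v\|^2=2\beta^2/\rho\le1/8$. The standard Gaussians centered at these two points are therefore within total variation distance $1/4$. Each of the two half-space conditions removes mass at most $\mu/8$. The limit of $|\mathcal S_B|/F_1$ is thus at least $3/4-\mu/4>1/2$, and we fix $Q$ so large that $|\mathcal S_B|\ge F_1/2$ for all users.

For $\sigma=(h,j)\in\mathcal S_B$, let $Y_B(\sigma)$ be the coded packet $(h-\beta x_{o_B},j)$ of file $d_B$. Distinct slots give distinct coded packets, so $B$ can decode its file from them. The message of cache-node $v$ consists of
\[
X_\sigma(v)=\sum_{B:\ \sigma\in\mathcal S_B}\phi_B(v)\,Y_B(\sigma),\qquad\sigma\in\mathcal S_v .
\]
It contains at most $\rho F_1$ linear combinations of coded packets, so its size is at most $2\rho$ files.

The server sends these $\Gamma$ messages by one MN step, as in \eqref{eq-mn} with $A=\emptyset$. The second part of the placement lets anyone who reads cache-node $v$ recover the message of $v$. The load is at most
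\[
2\rho\,\frac{\Gamma-\tau}{\tau+1}\le\frac{8\rho}{\mu}.
\]

It remains to check decoding. For $\sigma=(h,j)\in\mathcal S_{B'}$, user $B'$ knows $X_\sigma$ at both of its points, and computes
\[
\ell_{B'}(X_\sigma)=\sum_{B:\ \sigma\in\mathcal S_B}\ell_{B'}(\phi_B)\,Y_B(\sigma).
\]
By \eqref{eq-local}, the coefficient of $Y_{B'}(\sigma)$ is one, and the other terms with $B'$ near $B$ vanish. In each remaining term, some $v\in B'$ is at distance greater than $\rho$ from $o_B$. Since $\sigma\in\mathcal S_v$,
\[
\langle h-\beta x_{o_B},x_v\rangle=\langle h-\beta x_v,x_v\rangle+\beta\big(1-\langle x_{o_B},x_v\rangle\big)\ge-\theta+\beta/2=\theta .
\]
So $Y_B(\sigma)$ is stored at $v$ and can be subtracted. User $B'$ obtains all its packets $Y_{B'}(\sigma)$ and decodes its file. \hfill$\square$

\section{Conclusion}
For a fixed access degree, one linear program gives the order of the optimal one-shot load on every topology. It shows that the load $\mu^{-t}$ of the design-based schemes cannot be improved in order by any PDA. For $2$-designs and strong expanders the same order is necessary for all linear schemes over $\mathbb C$, with arbitrary coded placement. On the hypercube, cancellation between transmissions reduces the load to the order of the cut-set bound.

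It remains open whether linear schemes need load of order $\mu^{-t}$ on every $t$-design with $t\ge3$, and whether Theorem~\ref{th-lin} holds in small characteristic or for nonlinear schemes.

\begin{appendices}
\section{Proof of Lemma~\ref{le-bal}}\label{app-bal}
Among the subspaces maximizing $\sum_iw_i\dim(Y_i\cap H)-\dim H$, choose $H$ of largest dimension. The maximum is nonnegative, which gives the bound on $\dim H$. Replace $E$ by $E/H$ and each $Y_i$ by its image, and let $D=\dim E$. We may assume $D\ge1$. By the choice of $H$, there is $\varepsilon>0$ such that
\begin{equation}\label{eq-stable}
\sum_iw_i\dim(Y_i\cap H')\le\dim H'-\varepsilon\qquad\text{for all subspaces }H'\ne0 .
\end{equation}

Identify $E$ with $\mathbb C^D$, and let the columns of $U_i$ be an orthonormal basis of $Y_i$. For positive definite $g\preceq I$ put
\[
\psi(g)=\sum_iw_i\log\det(U_i^*gU_i)-\log\det g .
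\]
We first show that $\psi$ attains its minimum.

For an orthonormal basis $e_1,\ldots,e_D$, let $E_l=\operatorname{span}(e_l,\ldots,e_D)$. Write $U_i$ in this basis, and select independent rows greedily from the top. This gives a row set $I_i$ with a nonzero maximal minor and $|I_i\cap\{l,\ldots,D\}|=\dim(Y_i\cap E_l)$ for all $l$. The same minors stay bounded away from zero for nearby bases. By \eqref{eq-stable} and compactness of the unitary group, there is $c>0$ such that every orthonormal basis admits row sets $I_i$ whose minors have squared modulus at least $c$ and which satisfy
\[
\sum_iw_i\,|I_i\cap\{l,\ldots,D\}|\le D-l+1-\varepsilon\qquad(l\in[D]).
\]

Apply this to an eigenbasis of $g$, with eigenvalues $g_1\ge\cdots\ge g_D$, and put $g_0=1$. The Cauchy--Binet formula gives $\det(U_i^*gU_i)\ge c\prod_{l\in I_i}g_l$. Summation by parts now gives
\[
\psi(g)\ge\varepsilon\sum_{l=1}^D\log\frac{g_{l-1}}{g_l}+\sum_iw_i\log c=\varepsilon\log\frac1{g_D}+\sum_iw_i\log c .
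\]
Hence $\psi$ tends to infinity as $g$ approaches a singular matrix, and it has a minimizer $g$.

Give $E$ the inner product defined by $g$, and let $x$ be a unit vector for it. For $0\le\eta<1$, the matrix $g_\eta=g-\eta\,gxx^*g$ is positive definite and satisfies $g_\eta\preceq I$. By the matrix determinant lemma,
\[
0\le\psi(g_\eta)-\psi(g)=\sum_iw_i\log\big(1-\eta\|P_ix\|^2\big)-\log(1-\eta),
\]
where the norms and projections refer to the new inner product. Dividing by $\eta$ and letting $\eta\to0$ gives $\sum_iw_i\|P_ix\|^2\le1$. \hfill$\square$
\end{appendices}

\end{document}
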